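# The signed Bernoulli–Laplace model: limit profiles for arbitrary racks, charges and flip rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoolfield proved cutoff for the signed Bernoulli–Laplace model with independent flips, and left a factor of two open for paired flips. We close this gap and find the exact limit profile of both models for all rack sizes. The profiles come from one asymptotic formula for the total variation distance. It holds uniformly in time, in the number and sizes of the racks, in the group of charges, and in the coupling of the two flips. We deduce a necessary and sufficient condition for cutoff and classify the possible profiles. The main tool is that, after $k\gg n$ random transpositions, the permutation of the giant component is asymptotically uniform.

## 1. Introduction

Throughout, $\|\cdot\|$ is total variation distance, $(a)_j=a(a-1)\cdots(a-j+1)$, and $K$ denotes absolute constants.

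### 1.1 The model

Partition the positions $[n]$, $n\ge4$, into $m$ racks of sizes $r_1\ge\dots\ge r_m\ge1$. Let $G$ be a finite group of order $q\ge1$, and let $\eta$ be any law on $G\times G$ with uniform marginals. Ball $b$ starts at position $b$, in its *home rack* $h(b)$, with charge $1\in G$.

At each step choose $(a,b)$ uniformly from $[n]^2$.

- If $a\ne b$, swap balls $a$ and $b$ and multiply their charges on the left by $g$ and $g'$, where $(g,g')\sim\eta$.
- If $a=b$, multiply the charge of $a$ by a uniform element of $G$.

The state records the rack and charge of every ball. Let $\mu_k$ be its law after $k$ steps, let $\pi$ be the uniform (stationary) law, and put $d(k)=\|\mu_k-\pi\|$. Relabelling balls and multiplying charges on the right are symmetries that act transitively on states. So $d(k)$ does not depend on the starting state.

Schoolfield's models [S] have $G=\mathbb Z_2$ and two racks, of sizes $n-r\ge r$. For *independent flips*, $g$ and $g'$ are independent. For *paired flips*, $g=g'$.

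### 1.2 Previous results

**With charges.** For independent flips, Schoolfield [S] proved that $\frac14n(\log n+c)$ steps suffice, and obtained cutoff when $r$ is not too small. For paired flips he obtained a lower bound $\frac14n\log n$ and an upper bound $\frac12n\log n$, and left the gap open. Fill and Schoolfield [FS] extended the $\ell^2$ analysis to general independently resampled charges. They state that they do not know how to adapt their method to paired flips. I know of no limit profile for either model.

**Without charges ($q=1$).** Cutoff goes back to Diaconis and Shahshahani [DS81, DS87] and, for many equal racks, to Scarabotti [Sc]. Profiles are known for:

- $n$ racks of size one (Teyssier [T]);
- two racks (Olesker-Taylor and Schmid [OS]);
- racks of equal size (Shen [Sh1, Sh2]);
- one large rack and $s\asymp n$ singletons (Nestoridi and Olesker-Taylor [NO]).

For $1\ll s\ll n$, [NO] conjectures a Gumbel profile; see also [Sh2, §1.2]. The papers [GHS, GP] treat equal urns with moves that need not be mean-field, a direction not covered here.

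**The giant component.** Berestycki conjectured that after $k\ge un$ random transpositions, with $u>1/2$, the permutation of the giant component is asymptotically uniform (see [T, JS]). Jain and Sawhney [JS] proved this, with error $n^{-1+o(1)}$, in a window of order $n\log\log n$ around $\frac12n\log n$.

### 1.3 Results

**Theorem 1 (Schoolfield's models).**

(a) *Suppose $n\to\infty$, $1\le r\le n/2$ and $r/\sqrt n\to\rho\in[0,\infty]$. Fix $c\in\mathbb R$ and put $x=e^{-c/2}$. For both independent and paired flips, $d(\lfloor\frac14n(\log n+c)\rfloor)$ converges to*
$$
\begin{cases}
2\Phi(x/2)-1,&\rho=0,\\[2pt]
\big\|N(x,1)\otimes \mathrm{Poi}(\tfrac{\rho^2}2+\rho x)-N(0,1)\otimes \mathrm{Poi}(\tfrac{\rho^2}2)\big\|,&0<\rho<\infty,\\[2pt]
2\Phi(\sqrt3\,x/2)-1,&\rho=\infty,
\end{cases}
$$
*where $\Phi$ is the standard normal distribution function.*

(b) *For paired flips, $n\ge55$, any $r$, $c\ge0$ and $k\ge\frac14n(\log n+c)$, we have $\mathbb E_\pi(d\mu_k/d\pi-1)^2\le Ke^{-c/2}$.*

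So the paired-flips gap closes at $\frac14n\log n$, both in total variation and in $\ell^2$.

For the general model put $\theta_i=r_i/(qn)$, $p_k=(1-1/n)^{2k}$, and
$$
D(p)=\Big\|\bigotimes_{i=1}^m\mathrm{Bin}\big(r_i,\theta_i+(1-\theta_i)p\big)-\bigotimes_{i=1}^m\mathrm{Bin}(r_i,\theta_i)\Big\|.
$$
Let $I=\{1,\dots,m\}$ if $q\ge2$, and $I=\{2,\dots,m\}$ if $q=1$. Define
$$
s=\sum_{i\in I}r_i,\qquad H(p)=\sum_{i\in I}\min(r_ip,\;qnp^2).
$$
In a *sequence of models*, all of $n,m,(r_i),G,\eta$ may vary.

**Theorem 2 (main theorem).** *For every sequence of models with $s\to\infty$,*
$$
\sup_{k\ge0}|d(k)-D(p_k)|\longrightarrow0. \tag{1}
$$
*Moreover,*
$$
1-e^{-H(p)/64}\le D(p)\le2\sqrt{H(p)}. \tag{2}
$$
*Hence there is cutoff, with window $n$, at*
$$
t_*=\tfrac n2\log(1/p_*),\qquad\text{where }H(p_*)=1.
$$
*If instead $n\to\infty$ with $s\ge1$ fixed, then $d(\lfloor un\rfloor)\to1-(1-e^{-2u})^s$ for $u>0$, and there is no cutoff.*

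Formula (1) contains the four families of profiles listed above. Two further consequences follow by merging equal racks in $D$, which is allowed by sufficiency.

- For $m=n$ the chain is a walk on $G\wr S_n$. At time $\frac n2(\log n+c)$ its distance is $\|\mathrm{Poi}(q^{-1}+e^{-c})-\mathrm{Poi}(q^{-1})\|+o(1)$.
- For $q=1$, sizes $(n-s,1,\dots,1)$ and $1\ll s\ll n$, the distance at time $\frac n2(\log s+c)$ tends to $1-\exp(-e^{-c})$. (The large rack is negligible by (9) below.) This is the profile conjectured in [NO].

To describe all profiles, let $M$ be a finite measure on $[0,\infty]$. Put $\Pi(dy)=M(dy)/\min(y,y^2)$ on $(0,\infty)$. Writing PPP for the law of a Poisson point process, define
$$
\mathbb P_x^M=N\big(x\sqrt{M\{0\}},1\big)\otimes\mathrm{PPP}\big((1+xy)\Pi(dy)\big)\otimes\mathrm{Poi}\big(xM\{\infty\}\big),
\qquad \Psi_M(x)=\|\mathbb P^M_x-\mathbb P^M_0\|.
$$

**Theorem 3 (all profiles).** *Every sequence of models with $s\to\infty$ has a subsequence along which, for some $M\ne0$,*
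$$
d(\lfloor t_*+cn\rfloor)\to\Psi_M(e^{-2c})\quad\text{for all }c\in\mathbb R.
$$
*Conversely, for every finite $M\neq0$ and every fixed $G,\eta$, there are rack sizes for which $d(\lfloor\frac38n\log n+cn\rfloor)\to\Psi_M(e^{-2c})$ for all $c$.*

For the last result, let $e_1,e_2,\dots$ be the chosen pairs. Let $\tau_e$ be the transposition of the pair $e$, or the identity if $e$ is a loop. Then $\sigma_t=\tau_{e_1}\circ\dots\circ\tau_{e_t}$ sends each ball to its position.

Consider the multigraph on $[n]$ with edges $e_1,\dots,e_t$. Call a component *small* if it has at most $n/2$ vertices. Let $C_t$ be the component that is not small, or $\emptyset$ if there is none. Let $\omega_t$ be the chronological list, without time stamps, of the edges outside $C_t$. Let $\tilde\sigma_t$ agree with $\sigma_t$ outside $C_t$ and be a fresh uniform permutation on $C_t$.

**Theorem 4 (the giant component).**

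(a) *For all $n\ge4$ and $k\ge0$,*
$$
\|\mathcal L(C_k,\omega_k,\sigma_k)-\mathcal L(C_k,\omega_k,\tilde\sigma_k)\|\le Ke^{-k/(20n)}.
$$

(b) *If $n\to\infty$ and $k/n\to u\in(\frac12,\infty)$, the restriction of $\sigma_k$ to the largest component is not asymptotically uniform.*

So the conclusion of Berestycki's conjecture, as stated in [JS], holds precisely when $k/n\to\infty$.

Section 2 proves Theorem 4. Section 3 uses it to replace $\mu_k$ by a law in which a random set of balls is frozen and the rest are uniform. Comparison with such a law is an idea of [JS], carried to equal racks by Fourier methods in [Sh2]. Section 4 computes the distance of this law from $\pi$, and Sections 5–7 prove Theorems 1–3.

## 2. The giant component

We use the relation between cycles and graph components developed by Berestycki and Durrett [BD] and Schramm [Sch].

A component with $\ell$ vertices is a *tree* if it has exactly $\ell-1$ edges, counting loops and repetitions. Let $N_\ell(t)$ count the components with $\ell$ vertices, and let $N'_\ell(t)$ count those that are not trees.

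**Lemma 5.** *Let $u=t/n\ge10$, $1\le\ell\le n/2$ and $\zeta_\ell=4eu\,e^{-2u(1-\ell/n)}$. Then $\mathbb EN_\ell(t)\le n\zeta_\ell^\ell$ and $\mathbb EN'_\ell(t)\le\zeta_\ell^\ell$. In particular,*
$$
\mathbb P(C_t=\emptyset)\le\frac{\mathbb E(n-|C_t|)}n\le2e^{-u/2},\qquad\sum_{\ell\le n/2}\ell\,\mathbb EN'_\ell(t)\le2e^{-u/2}. \tag{3}
$$

*Proof.* Choose the vertices, a spanning tree, and the times of its edges. No other edge may leave the vertex set. Since $1-2\ell(n-\ell)/n^2\ge\frac12$,
$$
\mathbb EN_\ell(t)\le\binom n\ell\ell^{\ell-2}\Big(\frac{2t}{n^2}\Big)^{\ell-1}\Big(1-\frac{2\ell(n-\ell)}{n^2}\Big)^{t-\ell+1}\le\frac{n\zeta_\ell^\ell}{4u\ell^2}.
$$
Requiring one more internal edge multiplies this bound by at most $2t\ell^2/n^2$. Finally, $\zeta_\ell\le4eue^{-u}\le e^{-u/2}$, which gives (3). ∎

**Lemma 6.** *Every tree component is a single cycle of $\sigma_t$. If $c_\ell$ is the number of $\ell$-cycles of $\sigma_t$ in $C_t$, then for $0<x\le\frac12$,*
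$$
\mathbb E\sum_\ell c_\ell x^\ell\le x+4xt/n.
$$

*Proof.* A non-loop step either merges two cycles or splits one. Call the two vertex sets produced by a split *fragments*. By induction on $t$, every cycle is either a whole component or contains a fragment created by time $t$. No split occurs in a tree component, which proves the first claim.

Given one endpoint of a step, at most one choice of the other endpoint puts the first in a new fragment of size $\ell$. So the expected number of fragments of size $\ell$ created by time $t$ is at most $2t/n$.

If $C_t$ is a single cycle, the sum is at most $x$. Otherwise each cycle in $C_t$ contains a fragment, and distinct cycles contain distinct fragments. The expected contribution of this case is at most $(2t/n)\sum_\ell x^\ell\le4xt/n$. ∎

The next lemma shows that a conjugacy class with few short cycles mixes in linear time.

**Lemma 7.** *Start the random transposition walk on $S_N$ from the uniform law on the class with $c_\ell$ cycles of length $\ell$. If $e^{-J/N}\le y<1$, its distance from uniform after $J$ steps is at most $2\Gamma$, where*
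$$
\Gamma=\sum_{\ell\ge1}y^\ell(1+\ell c_\ell).
$$

*Proof.* Let $\chi_\lambda$ be the value of the irreducible character $\lambda$ on the class. By [DS81], the walk acts on the representation $\lambda$ by the scalar
$$
\beta_\lambda=\frac1N+\frac1{N^2}\sum_i\lambda_i(\lambda_i-2i+1).
$$
Thus $\beta_\lambda\le\lambda_1/N$. For the conjugate partition, $\beta_\lambda+\beta_{\lambda'}=2/N$, so $-\beta_\lambda\le(\lambda_1'-2)/N$. Hence
$$
\beta_\lambda^{2J}\le y^{2(N-\lambda_1)}+y^{2(N-\lambda_1')+4}.
$$
Let $\delta$ be the distance in question. Cauchy–Schwarz, Plancherel's formula and $\chi_{\lambda'}^2=\chi_\lambda^2$ give
$$
4\delta^2\le\sum_{\lambda\ne(N)}\chi_\lambda^2\beta_\lambda^{2J}\le(1+y^4)W-1,\qquad W=\sum_\lambda\chi_\lambda^2\,y^{2(N-\lambda_1)}.
$$

Write $\lambda=(N-j,\nu)$ with $\nu\vdash j$. In Frobenius's character formula [M, I.7], set the first variable equal to $1$. This shows that $\chi_\lambda$ is the coefficient of the Schur function $\mathsf s_\nu$ in
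$$
F=\prod_i(1-x_i)\prod_\ell(1+\mathsf p_\ell)^{c_\ell}=\prod_{\ell\ge1}e^{-\mathsf p_\ell/\ell}(1+\mathsf p_\ell)^{c_\ell},\qquad \mathsf p_\ell=\sum_ix_i^\ell.
$$
The coefficient of $\prod_\ell\mathsf p_\ell^{b_\ell}$ in $F$ has absolute value at most $\prod_\ell(c_\ell+1/\ell)^{b_\ell}/b_\ell!$.

In the Hall inner product, Schur functions are orthonormal, and these products of power sums are orthogonal with squared norms $\prod_\ell\ell^{b_\ell}b_\ell!$. Writing $F_j$ for the part of $F$ of degree $j$, we obtain
$$
W\le\sum_jy^{2j}\langle F_j,F_j\rangle\le\exp\Big(\sum_\ell\ell y^{2\ell}(c_\ell+1/\ell)^2\Big)\le e^{\Gamma^2}.
$$
We may assume $\Gamma\le1$. Since $y\le\Gamma$, it follows that $4\delta^2\le e^{2\Gamma^2}-1\le7\Gamma^2$. ∎

**Proof of Theorem 4(a).** We may assume that $k/n$ exceeds a large constant. The triple $(C_t,\omega_t,\sigma_t)$ is a Markov chain. Let $P$ be its kernel and $Q_t$ its law at time $t$. Let $U$ be the kernel that resamples $\sigma|_C$ uniformly. Put $t=\lfloor k/2\rfloor$ and $k'=k-t$. We compare both $Q_k$ and $Q_kU$ with $Q_tUP^{k'}$.

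*Step 1: mixing inside $C_t$.* Condition on $C_t=V$, on $\omega_t$, and on the cycle type $(c_\ell)$ of $\sigma_t|_V$. By symmetry, $\sigma_t|_V$ is uniform on its class. If $V=\emptyset$, then $U$ does nothing, so suppose $N=|V|>n/2$.

On states with $C\supseteq V$, write
$$
P=\frac{N^2}{n^2}P_{\rm in}+\Big(1-\frac{N^2}{n^2}\Big)P_{\rm out},
$$
according to whether the chosen pair lies in $V^2$.

These two kernels commute; this is a form of the Jucys–Murphy commutation relation. Indeed, take $e\in V^2$ and $f\notin V^2$. The step sequences $(f,e)$ and $(e,\tau_e(f))$ give the same permutation, because $\tau_f\tau_e=\tau_e\tau_{\tau_e(f)}$. They give the same $(C,\omega)$, because $V\subseteq C$. Finally, $f\mapsto\tau_e(f)$ is a bijection of $[n]^2\setminus V^2$.

Therefore $P^{k'}=\mathbb E[P_{\rm in}^JP_{\rm out}^{k'-J}]$ with $J\sim\mathrm{Bin}(k',N^2/n^2)$. In other words, the steps inside $V$ may be performed first. Hoeffding's inequality gives $\mathbb P(J<k/16)\le e^{-k/64}$.

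On the event $J\ge k/16$, apply Lemma 7 with $y=e^{-k/(16n)}\le\frac14$. Since $\ell y^\ell\le(2y)^\ell$, Lemma 6 gives $\mathbb E\Gamma\le4y(1+k/n)$. Kernels contract total variation, so
$$
\|Q_k-Q_tUP^{k'}\|\le e^{-k/64}+8(1+k/n)e^{-k/(16n)}. \tag{4}
$$

*Step 2: absorbing small components.* By telescoping,
$$
\|Q_tUP^{k'}-Q_kU\|\le\sum_{j=t}^{k-1}\|Q_jUP-Q_{j+1}U\|.
$$
Both laws in a summand are invariant under relabelling, and $\omega$ determines $\sigma$ outside $C$. It therefore suffices to couple $C$, $\omega$ and the cycle type on $C$. Use the same $(C_j,\omega_j,e_{j+1})$ for both laws. There are four cases.

1. If $C_{j+1}=C_j$, both permutations are uniform on this set, and there is no error.
2. The case $C_j=\emptyset\ne C_{j+1}$ has total probability at most $\mathbb P(C_t=\emptyset)$ over all $j\ge t$.
3. The edge $e_{j+1}$ joins $C_j$ to a small component that is not a tree with probability at most $(4/n)e^{-j/(2n)}$, by (3).
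4. Otherwise $e_{j+1}$ joins some $a\in C_j$ to a tree component with $\ell$ vertices.

In case 4, put $N=|C_j|$. In a uniform permutation of $C_j$, the length of the cycle of $a$ is uniform on $\{1,\dots,N\}$. Given this length, the remaining cycle type is that of a uniform permutation of the remaining points. By Lemma 6, the step lengthens the cycle of $a$ by $\ell$. The resulting cycle type is that of a uniform permutation of $N+\ell$ points, conditioned on a specified point lying in a cycle longer than $\ell$. So the coupling error is at most $\ell/(N+\ell)\le2\ell/n$.

The sizes of the absorbed components sum to at most $n-|C_t|$. By (3), the total error in Step 2 is at most $Ke^{-t/(2n)}$. Together with (4), this proves (a). ∎

**Proof of Theorem 4(b).** The expected number of fixed points of $\sigma_k$ is $1+(n-1)(1-2/n)^k$. Every one-vertex component is a fixed point, and the expected number of these is $n(1-2/n+2/n^2)^k$. The difference tends to
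$$
1-(1+2u)e^{-2u}<1.
$$
The size of the largest component tends to infinity in probability. If its permutation were asymptotically uniform, its number of fixed points would converge in law to $\mathrm{Poi}(1)$. This contradicts Fatou's lemma. ∎

## 3. Reduction to a frozen set

Define
$$
\bar H(p)=\sum_{i=1}^m\min(r_ip,qnp^2)=\sum_{i=1}^mr_ip\min(1,p/\theta_i).
$$
Each summand is at least $r_ip^2$ and at least $\min(p,np^2)$. Hence the condition
$$
n\to\infty,\qquad\bar H(p)=O(1) \tag{5}
$$
implies $np^2=O(1)$, $p\to0$ and $mp^2\to0$.

Let $\xi_b$ be the indicator that ball $b$ is in its home rack with charge $1$. For $A\subseteq[n]$, let $\pi^A$ be $\pi$ conditioned on $\xi_b=1$ for all $b\in A$. Let $\nu_p=\mathbb E\pi^A$, where $A$ contains each ball independently with probability $p$.

**Proposition 8.** *If $p=p_k$ satisfies (5), then $\|\mu_k-\nu_p\|\to0$.*

We need three lemmas.

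**Lemma 9.** *Given $e_1,\dots,e_k$, the charges in a component containing a loop are independent and uniform, and are independent of all other charges.*

*Proof.* Order the component as $b_1,b_2,\dots$ so that $b_1$ has a loop and each later $b_j$ shares an edge with an earlier ball. Assign that loop or edge to $b_j$.

The final charge of $b_j$ is $g_1gg_2$, where $g$ is the uniform multiplier it receives at its assigned step. The elements $g_1,g_2$ depend only on other steps. So do the charges of $b_{j+1},b_{j+2},\dots$ and of all balls outside the component. Hence the charge of $b_j$ is uniform and independent of those charges. ∎

For $V\subseteq[n]$, let $\pi_V$ be the law of the racks and charges of the balls of $V$ when they are permuted uniformly among the positions $V$ and given independent uniform charges.

Fix $g,g'\in G$ and define $\pi_V'$ as follows. Choose a uniform ordered pair of distinct balls of $V$, swap them, and give them charges $g,g'$. Randomize the remaining balls of $V$ as before.

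**Lemma 10.** *If $N=|V|\ge4$, then $\|\pi_V'-\pi_V\|\le K(\sqrt{q/N}+qm/N)$.*

*Proof.* Let $n_i$ count the balls of $V$ with home rack $i$. For $e=(a,b)$, let $E_e$ be the event that $a$ is in rack $h(b)$ with charge $g$, and $b$ is in rack $h(a)$ with charge $g'$. Then $\pi_V'$ is the average of the laws $\pi_V(\cdot\mid E_e)$, and
$$
\pi_V(E_e)=\frac{n_{h(a)}(n_{h(b)}-\mathbf 1_{h(a)=h(b)})}{q^2(N)_2}\ge\frac{n_{h(a)}n_{h(b)}}{2q^2N^2}.
$$
By Cauchy–Schwarz,
$$
1+4\|\pi'_V-\pi_V\|^2\le\frac1{(N)_2^2}\sum_{e,f}\frac{\pi_V(E_f\mid E_e)}{\pi_V(E_f)}.
$$

If $e$ and $f$ are disjoint, the ratio is at most $(N)_2/(N-2)_2=1+O(1/N)$.

Suppose $f$ consists of a ball $a$ of $e$ and a new ball $b'$. The event $E_e$ puts $a$ in a specified rack $i$, so the ratio vanishes unless $h(b')=i$. There are at most $n_i$ such balls $b'$. For each, $\pi_V(E_f\mid E_e)\le n_{h(a)}/(q(N-2))$, so the ratio is at most $4qN/n_i$. These terms contribute $O(q/N)$.

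If $f$ has the same two balls as $e=(a,b)$, the ratio is at most $2q^2N^2/(n_{h(a)}n_{h(b)})$. Since $\sum_{a\in V}1/n_{h(a)}\le m$, these terms contribute $O(q^2m^2/N^2)$. ∎

Let $A_k$ be the set of balls not chosen in the first $k$ steps.

**Lemma 11.** *For $S\subseteq[n]$ and $p=p_k$,*
$$
\|\mathcal L(|A_k\cap S|)-\mathrm{Poi}(|S|p)\|\le p+2p\log(1/p).
$$

*Proof.* If $Y$ is a sum of negatively related indicators, then $\|\mathcal L(Y)-\mathrm{Poi}(\mathbb EY)\|\le1-\operatorname{Var}Y/\mathbb EY$ [BHJ, Corollary 2.C.2]. Our indicators are negatively related: to condition on $b\in A_k$, redraw every occurrence of $b$ among the other balls, which can only decrease the other indicators.

Two given balls are both unchosen with probability $p^2(1-(n-1)^{-2})^{2k}$. So the bound is at most $p+2kp/(n-1)$. Finally, $2k/n\le\log(1/p)$. ∎

**Proof of Proposition 8.** Since $np^2=O(1)$, we have $k/n\ge(\frac14-o(1))\log n$.

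With probability $1-o(1)$, the set $C_k$ contains a loop. Indeed, $C_{\lfloor k/2\rfloor}$ is nonempty with probability $1-o(1)$, and each later step is then a loop in it with probability at least $1/(2n)$.

By Lemma 9, we may therefore replace the charges in $C_k$ by fresh uniform ones at cost $o(1)$. The conditional law of the other charges depends only on $(C_k,\omega_k)$. By Theorem 4(a), we may then also replace $\sigma_k$ by $\tilde\sigma_k$.

Let $\mathcal E$ be the event that $C_k\ne\emptyset$ and every small component is a tree with one or two vertices. In Lemma 5 we have $\zeta_3,\zeta_4\le n^{-1/2+o(1)}$, and $\zeta_\ell\le n^{-1/4+o(1)}$ uniformly for $5\le\ell\le n/2$. With (3), this gives $\mathbb P(\mathcal E)\to1$.

On $\mathcal E$, the balls outside $C_k$ consist of $A_k$ and some number $T$ of swapped pairs. Given $A_k$ and $T$, these pairs form a uniform list of disjoint ordered pairs outside $A_k$. Their charges are independent samples from $\eta$. Moreover,
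$$
\mathbb E[T;\mathcal E]\le\binom n2\frac{2k}{n^2}\Big(1-\frac2n\Big)^{2k-2}\le2np^2\log(1/p).
$$
We now absorb the pairs into the uniformly randomized part.

If $p\le n^{-0.51}$, then $T=0$ with probability $1-o(1)$, and there is nothing to do.

If $p>n^{-0.51}$, then $\mathbb E[T;\mathcal E]=O(\log n)$. The inequalities $\bar H(p)\ge\min(np,qnp^2)$ and $\bar H(p)\ge mp$ give $q=O(n^{0.02})$ and $m=O(n^{0.51})$. Apply Lemma 10 to the last pair, conditioning on $A_k$, $T$, the earlier pairs, and the charges of all the pairs. Repeat until no pairs remain. Each removal costs $O(n^{-0.47})$, so the total expected cost is $o(1)$.

Thus $\|\mu_k-\mathbb E\pi^{A_k}\|\to0$. Given its size, $A_k$ is a uniform subset of $[n]$. By Lemma 11 and $\|\mathrm{Bin}(n,p)-\mathrm{Poi}(np)\|\le p$, the law of its size is within $o(1)$ of $\mathrm{Bin}(n,p)$. ∎

## 4. The distance of the frozen law from uniform

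For $A\subseteq[n]$, let $a=|A|$ and let $a_i$ count its balls with home rack $i$. Then
$$
\pi(\xi_b=1\ \text{for all } b\in A)=w(A)\prod_{b\in A}\theta_{h(b)},\qquad
w(A)=\frac{n^a}{(n)_a}\prod_i\frac{(r_i)_{a_i}}{r_i^{a_i}}. \tag{6}
$$

**Lemma 12.** *Assume (5). Let $A$ contain each ball $b$ independently with probability $\rho_{h(b)}\le p$. Put $\bar\rho=\sum_ir_i\rho_i/n$. If $\sum_ir_i(\rho_i-\bar\rho)^2\to0$, then $\mathbb E|w(A)-1|\to0$.*

*Proof.* For integers $0\le j\le r$, write
$$
\log\frac{r^j}{(r)_j}=\frac1r\binom j2+\varepsilon_r(j).
$$
Expanding the logarithms gives
$$
0\le\varepsilon_r(j)\le\sum_{l\ge2}\frac{j^{l+1}}{l(l+1)r^l}\le\frac{j^3}{2r^2}.
$$
As $\varepsilon_r(0)=\varepsilon_r(1)=0$, we also have $\varepsilon_r(j)\le((j)_3+2(j)_2)/r^2$.

If $Y$ is a sum of $r$ independent indicators with means at most $p$, then
$$
\mathbb E\varepsilon_r(Y)\le rp^3+2p^2,\qquad\operatorname{Var}\Big(\frac1r\binom Y2\Big)\le rp^3+p^2.
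$$
For the variance, only equal or overlapping pairs of indicators contribute.

Apply these bounds to $a$ and to the independent variables $a_i$. Since $np^3+mp^2\to0$,
$$
\log w(A)=\mathbb E\Big[\frac1n\binom a2-\sum_i\frac1{r_i}\binom{a_i}2\Big]+o_{\mathbb P}(1)
=-\frac12\sum_ir_i(\rho_i-\bar\rho)^2+o_{\mathbb P}(1).
$$
So $w(A)\to1$ in probability.

For uniform integrability, note that $w(A)\le e^{a^2/n}$ and $\mathbb P(a=j)\le(enp/j)^j$. Splitting at $j=e^4np$ gives
$$
\mathbb Ew(A)^2\le\exp(2e^8np^2)+\sum_{j\ge1}e^{-j}=O(1).\qquad∎
$$

We compare likelihood ratios through their fractional moments, as in Le Cam's theory of Hellinger transforms [L].

**Lemma 13.** *Let $L_n,L_n'\ge0$ have bounded means. If $\mathbb EL_n^\alpha-\mathbb E(L_n')^\alpha\to0$ for every $\alpha\in(0,1)$, then $\mathbb E(1-L_n)_+-\mathbb E(1-L_n')_+\to0$.*

*Proof.* Along any subsequence, extract weak limits $L,L'$. By uniform integrability, they have equal $\alpha$-moments for $0<\alpha<1$. By uniqueness of Mellin transforms, their laws agree on $(0,\infty)$, and hence also at $0$. The function $x\mapsto(1-x)_+$ is bounded and continuous on $[0,\infty)$. ∎

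**Proposition 14.** *Under (5), $\|\nu_p-\pi\|-D(p)\to0$.*

*Proof.* Put
$$
\Lambda=\prod_b\big(1-p+p\,\xi_b/\theta_{h(b)}\big).
$$
Let $\mathbb E_0$ denote expectation when the $\xi_b$ are independent with means $\theta_{h(b)}$. Then $\Lambda$ is the likelihood ratio for changing each mean $\theta$ to $\theta+(1-\theta)p$. It depends only on the sums of the $\xi_b$ over home racks, so $D(p)=\mathbb E_0(1-\Lambda)_+$.

By (6), $\Lambda=\mathbb E[w(A)\,d\pi^A/d\pi]$, with $A$ as in the definition of $\nu_p$. Lemma 12 gives
$$
\mathbb E_\pi|\Lambda-d\nu_p/d\pi|\le\mathbb E|w(A)-1|\to0.
$$
Hence $\mathbb E_\pi\Lambda\to1$ and $\|\nu_p-\pi\|=\mathbb E_\pi(1-\Lambda)_++o(1)$.

It remains to replace $\mathbb E_\pi$ by $\mathbb E_0$. Fix $\alpha\in(0,1)$ and set
$$
z=\frac p{1-p},\qquad z_i=\theta_i\big((1+z/\theta_i)^\alpha-1\big),\qquad\rho_i=\frac{z_i}{1+z_i}.
$$
Then $\Lambda^\alpha=(1-p)^{\alpha n}\prod_b(1+z_{h(b)}\xi_b/\theta_{h(b)})$. Expanding and using (6),
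$$
\mathbb E_0\Lambda^\alpha=(1-p)^{\alpha n}\prod_i(1+z_i)^{r_i},\qquad
\mathbb E_\pi\Lambda^\alpha=\mathbb E_0\Lambda^\alpha\cdot\mathbb Ew(A), \tag{7}
$$
where $A$ now has inclusion probabilities $\rho_i$.

Since $0\le\alpha y-((1+y)^\alpha-1)\le\min(y,y^2)$ for $y\ge0$,
$$
0\le\alpha z-z_i\le z\min(1,z/\theta_i). \tag{8}
$$
Thus $\rho_i\le p$ and $|\rho_i-\alpha z|\le Kp\min(1,p/\theta_i)$. Consequently,
$$
\sum_ir_i(\rho_i-\bar\rho)^2\le\sum_ir_i(\rho_i-\alpha z)^2\le Kp\bar H(p)\to0.
$$
Lemma 12 and (7) give $\mathbb E_\pi\Lambda^\alpha-\mathbb E_0\Lambda^\alpha\to0$. Lemma 13 completes the proof. ∎

## 5. Proof of Theorem 2

**The bounds (2).** Let $1-\delta_i$ be the Hellinger affinity of the Bernoulli laws with means $\theta_i$ and $\theta_i+(1-\theta_i)p$. The standard inequalities between affinity and total variation give
$$
1-e^{-\sum_ir_i\delta_i}\le D(p)\le\Big(2\sum_ir_i\delta_i\Big)^{1/2}.
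$$
For $i\in I$ we have $\theta_i\le\frac12$, so
$$
\delta_i\ge\frac{((1-\theta_i)p)^2}{8(\theta_i+p)}\ge\frac1{64}\min(p,p^2/\theta_i).
$$
For all $i$, bounding $\delta_i$ by total variation and by chi-square divergence gives $\delta_i\le\min(p,p^2(1-\theta_i)/\theta_i)$. When $q=1$, the rack omitted from $I$ satisfies
$$
r_1p^2(1-\theta_1)/\theta_1=sp^2\le H(p). \tag{9}
$$
Thus $H(p)/64\le\sum_ir_i\delta_i\le2H(p)$, proving (2).

We will also use
$$
\lambda H(p)\le H(\lambda p)\le\lambda^2H(p)\qquad(\lambda\ge1), \tag{10}
$$
which holds for $\bar H$ as well. The function $D$ is nondecreasing: resampling each $\xi_b$ independently with a fixed probability lowers $p$ and preserves the reference law.

**One dominant rack.** Suppose $q=1$ and $s^2/n\to0$. Let $S$ be the set of balls that start outside rack 1. Let $E$ be the set of states in which all of them lie in rack 1.

Then $\pi(E^c)\le s^2/n$. Relabelling the balls outside $S$ preserves $\mu_k$ and acts transitively on $E$. So $\mu_k$ is constant on $E$, and $d(k)=\mu_k(E^c)+O(s^2/n)$.

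Condition on the last step involving a ball $b$ being step $j$, and on all earlier steps. Then $e_j$ is uniform among the $2n-1$ pairs containing $b$, and at most $2s$ of them leave $b$ outside rack 1. A union bound over $b\in S$ gives, uniformly in $k$,
$$
d(k)=\mathbb P(A_k\cap S\ne\emptyset)+O(s^2/n). \tag{11}
$$
For fixed $s$ and $k=\lfloor un\rfloor$, inclusion–exclusion shows that this tends to $1-(1-e^{-2u})^s$. Since bounded $s$ forces $q=1$ for large $n$, this proves the last assertion of the theorem.

**Proof of (1).** Take any sequence of times $k$, and put $p=p_k$. After passing to a subsequence, one of three cases holds.

*Case 1: $\bar H(p)=O(1)$.* Apply Propositions 8 and 14.

*Case 2: $H(p)=O(1)$ and $\bar H(p)\to\infty$.* Then $q=1$ and $np^2\to\infty$. Eventually each term of $H(p)$ equals $r_ip$, so $H(p)=sp=O(1)$. Hence $p\to0$ and $s^2/n\to0$. By (11) and Lemma 11,
$$
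d(k)=1-e^{-sp}+o(1). \tag{12}
$$
In $D(p)$, the first factor is negligible by (9), since $sp^2\to0$. The other counts all vanish with probability $1-o(1)$ under the reference law, and with probability $e^{-sp}+o(1)$ under the other law. So $D(p)=1-e^{-sp}+o(1)$ too.

*Case 3: $H(p)\to\infty$.* By (2), $D(p)\to1$. Fix $B>0$, and let $k'$ be the first time with $H(p_{k'})\le B$. Eventually $k'>k$ and, by (10), $H(p_{k'})\ge B/2$. Cases 1 and 2 give
$$
d(k)\ge d(k')\ge1-e^{-B/128}-o(1).
$$
Letting $B\to\infty$ shows that $d(k)\to1$. This proves (1).

**Cutoff.** Since $sp^2\le H(p)\le np$, we have $1/n\le p_*\le s^{-1/2}$. Thus $t_*/n\to\infty$ and $p_{\lfloor t_*+cn\rfloor}\sim e^{-2c}p_*$. Cutoff with window $n$ follows from (1), (2) and (10). ∎

## 6. The profiles

For a scale $\hat p=\hat p_n>0$, define a measure on the compact space $[0,\infty]$ by
$$
M_n=\sum_{i=1}^m\min(r_i\hat p,\;qn\hat p^2)\,\delta_{\hat p/\theta_i},
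$$
where $\delta_y$ now denotes a point mass. Its total mass is $\bar H(\hat p)$.

**Proposition 15.** *Suppose $n\to\infty$, $M_n$ converges weakly to a finite measure $\bar M$, and $n\hat p^2\to\gamma$. Then $M=\bar M-\gamma\delta_0$ is nonnegative. If $p_k\sim x\hat p$ with $x>0$, then $d(k)\to\Psi_M(x)$.*

*Proof.* Fix $\epsilon\in(0,1)$. The sum of $r_i\hat p^2$ over racks with $\hat p/\theta_i>\epsilon$ is at most $\hat p\bar H(\hat p)/\epsilon\to0$. Every rack has weight at least $r_i\hat p^2$ in $M_n$. Hence $\bar M[0,\epsilon]\ge\gamma$ for all $\epsilon$, and $M\ge0$.

By (10), $p=p_k$ satisfies (5). So $d(k)=\mathbb E_0(1-\Lambda)_++o(1)$ by Propositions 8 and 14. Put $\psi_\alpha(y)=(1+y)^\alpha-1-\alpha y$. In the notation of (7) and (8),
$$
\log(1+z_i)-\alpha\log(1+z)=\theta_i\psi_\alpha(z/\theta_i)+\tfrac{\alpha(1-\alpha)}2z^2+O\big(z^2\min(1,z/\theta_i)\big).
$$
Multiply by $r_i$ and sum. The errors total $O(p\bar H(p))=o(1)$.

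The function $\psi_\alpha(xy)/\min(y,y^2)$ extends continuously to $(x,y)\in(0,\infty)\times[0,\infty]$. Its values at $y=0$ and $y=\infty$ are $-\alpha(1-\alpha)x^2/2$ and $-\alpha x$. Therefore
$$
\log\mathbb E_0\Lambda^\alpha\to-\tfrac{\alpha(1-\alpha)}2x^2M\{0\}+\int\psi_\alpha(xy)\,\Pi(dy)-\alpha xM\{\infty\}. \tag{13}
$$

Let $L$ be the density, with respect to $\mathbb P_0^M$, of the absolutely continuous part of $\mathbb P_x^M$. Under $\mathbb P_0^M$, the right side of (13) equals $\log\mathbb EL^\alpha$. For the Gaussian factor and the last Poisson factor, this is a direct computation. For the point process, compute on $(\epsilon,\infty)$, where both intensities are finite, and let $\epsilon\downarrow0$ by martingale convergence.

Since $\Psi_M(x)=\mathbb E(1-L)_+$, Lemma 13 finishes the proof. ∎

**Proof of Theorem 3.** Take $\hat p=p_*$. If $\bar H(p_*)$ is bounded along a subsequence, pass to a further subsequence satisfying the hypotheses of Proposition 15. The resulting $M$ is nonzero by (2). Otherwise $\bar H(p_*)\to\infty$, and Case 2 of Section 5 applies. Then $sp_*=1$ eventually, and (12) gives the profile with $M=\delta_\infty$.

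For the converse, take $\hat p=n^{-3/4}$, so that $\gamma=0$. First suppose $M$ has finite support in $(0,\infty)$. For each atom $y$, use
$$
\big\lfloor M\{y\}\max(1,y)\sqrt n/q\big\rfloor\quad\text{racks of size}\quad\lfloor qn^{1/4}/y\rfloor.
$$
These hold $O(n^{3/4})$ balls. Put all remaining balls in one rack, whose weight in $M_n$ tends to zero. Then $M_n\to M$.

Such measures are weakly dense among the finite measures on $[0,\infty]$. A diagonal choice therefore gives $M_n\to M$ for any $M$. Now apply Proposition 15. ∎

**Proof of Theorem 1(a).** Take $q=m=2$ and $\hat p=n^{-1/2}$. Then $p_k\sim x\hat p$, $\gamma=1$, and $\bar M=2\delta_0+\min(\rho,2)\delta_{2/\rho}$.

Thus $M=\delta_0$ when $\rho=0$, and $M=3\delta_0$ when $\rho=\infty$. For $0<\rho<\infty$, we have $M\{0\}=1$ and $\Pi=\frac{\rho^2}2\delta_{2/\rho}$. Proposition 15 gives the three stated limits. ∎

## 7. Paired flips in $\ell^2$

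**Proof of Theorem 1(b).** Schoolfield's spectral formula [S, Corollary 3.2.2, Lemma 3.4.2 and (3.4.4)] can be written as
$$
\mathbb E_\pi(d\mu_k/d\pi-1)^2=\sum_{\mathbf n\ne(n,0,0,0)}W_{\mathbf n}\,\beta_{\mathbf n}^{2k}.
$$
Here $\mathbf n=(n_1,n_2,n_3,n_4)$ is his $(j-\ell,\ell,n-j-m,m)$. It has sum $n$, with $n_1\ge n_2\ge0$ and $n_3\ge n_4\ge0$, and
$$
n^2\beta_{\mathbf n}=\sum_in_i^2-2n_2-n_3-3n_4.
$$
The weight $W_{\mathbf n}$ is the dimension of the corresponding representation times its multiplicity. The dimension is at most $n!/\prod_in_i!$. The multiplicity is at most $\min(n_1+n_2,n_3+n_4)+1$. The weights sum to at most $2^n\binom nr\le4^n$.

For $n\ge8$ we have $0\le\beta_{\mathbf n}\le\sum_in_i^2/n^2$. Group the terms by $v=n-\max_in_i$.

For $v=0$ there is one term, namely $(1-1/n)^{2k}\le e^{-c/2}$.

For $1\le v\le n/2$, the total weight is at most $4(v+1)3^vn^v/v!$. Also $\beta_{\mathbf n}\le1-2v(n-v)/n^2$, so
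$$
\beta_{\mathbf n}^{2k}\le n^{-v}n^{v^2/n}e^{-c/2}.
$$
The convex function $\frac vn\log n-\frac12\log v$ is at most $\log2$ at $v=1$ and at $v=n/2$. Hence $n^{v/n}\le2\sqrt v$ throughout this range. These terms total at most
$$
e^{-c/2}\sum_{v\ge1}\frac{4(v+1)6^vv^{v/2}}{v!}\le Ke^{-c/2}.
$$

For $v>n/2$, we have $\beta_{\mathbf n}\le\frac12$. These terms total at most $4^{n-k}\le e^{-c/2}$, since $\log n\ge4$. ∎
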